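\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\N}[4]{\norm{#1}_{L^{#2}_tL^{#3}_xL^{#4}_v}}
\newcommand{\NX}[3]{\norm{#1}_{L^{#2}_xL^{#3}_v}}
\newcommand{\tq}{\tilde q}
\newcommand{\tr}{\tilde r}
\newcommand{\tp}{\tilde p}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\Wl}{W_{\mathrm{loc}}}

\begin{document}

\title[Strichartz estimates for kinetic transport]{The Full Range of Strichartz Estimates for the Kinetic Transport Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Lebesgue exponents for which the inhomogeneous Strichartz estimate for the kinetic transport equation holds, in every dimension and with all endpoints decided. This is done both for velocities in $\R^n$ and for velocities in a bounded set. In the first case we settle the global problems left open by Ovcharov: his sufficient conditions are necessary, and every estimate with $q=\tilde q'$ is false. In the second case the range contains new endpoint estimates. These follow from substitutes for the false estimates in $\R^n$, which carry a sharp Lorentz norm in the velocity variable.
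\end{abstract}

\maketitle

\section{Introduction}

We consider the kinetic transport (KT) equation
\[
 \partial_t u+v\cdot\nabla_x u=F,\qquad u(0,x,v)=f(x,v),
\]
where $x\in\R^n$ and $v$ ranges over a velocity set $V\subseteq\R^n$. If $F$ vanishes for $t<0$, then $u=U(t)f+WF$, with
\[
 U(t)f(x,v)=f(x-tv,v),\qquad WF(t)=\int_{-\infty}^tU(t-s)F(s)\,ds .
\]
Our aim is to decide exactly when the inhomogeneous estimate
\begin{equation}\label{inh}
 \N{WF}{q}{r}{p}\lesssim \N{F}{\tq'}{\tr'}{\tp'}
\end{equation}
and the homogeneous estimate
\begin{equation}\label{hom}
 \N{U(t)f}{q}{r}{p}\lesssim \NX{f}{b}{c}
\end{equation}
are valid. The norms are taken over $\R\times\R^n\times V$, and $V=\R^n$ unless we say otherwise. By translation in time, restricting \eqref{inh} to $t>0$ does not change its range.

The study of these estimates began with Castella and Perthame \cite{CP}. Keel and Tao \cite{KT} proved \eqref{hom} for $b=c$ away from one endpoint. That endpoint was disproved for $n=1$ by Guo and Peng \cite{GP} and Ovcharov \cite{O2}, and for all $n$ by Bennett, Bez, Guti\'errez and Lee \cite{BBGL}. A restricted-type substitute for it fails when $n=1$ \cite{BHLNS}, and was recently proved for $n\ge2$ by Hadama and Toyoshima \cite{HT}.

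The widest known range for \eqref{inh}, and for \eqref{hom} with $b\neq c$, is that of Ovcharov \cite[Theorem 2.5]{O1}, who adapted the method of Foschi \cite{F}. His paper closes with four problems. The first is the one solved in \cite{BBGL}. The second asks whether the conditions
\begin{equation}\label{FV}
 \frac{n-1}{\tp'}<\frac nr,\qquad \frac{n-1}{p'}<\frac n{\tr}
\end{equation}
are necessary. The third asks for the endpoint cases $q=\tq'$, $q=\infty$ and $\tq=\infty$. The fourth concerns estimates that are local in time. To our knowledge these three have remained open, apart from the special cases that are equivalent to the homogeneous endpoint and the cases $r=\infty$ or $\tr=\infty$ treated in \cite{O2}.

We solve the second and third problems completely. We also find the full range when $V$ is bounded, a setting that arises in models of chemotaxis \cite{BCGP}. The local problem is solved for $p\le r$, $\tp\le\tr$, which is the region studied in \cite{O1}. Outside that region it leads to estimates of Kakeya type, and we do not solve it there.

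Section \ref{s:main} states the results and Section \ref{s:rem} comments on their proofs. Sections \ref{s:prop} and \ref{s:weight} contain the preparatory estimates. Sufficiency is proved in Section \ref{s:proof} and necessity in Section \ref{s:counter}. Section \ref{s:open} describes what remains.

\section{The range of the Strichartz estimates}\label{s:main}

Unless stated otherwise, all exponents lie in $[1,\infty]$. We use throughout the abbreviations $m=\tq'$, $b=\tr'$, $c=\tp'$ and
\[
 \kappa=n\Big(\frac1{\tp'}-\frac1r\Big)=n\Big(\frac1c-\frac1r\Big),\qquad
 \tk=n\Big(\frac1{p'}-\frac1{\tr}\Big)=n\Big(\frac1b-\frac1p\Big).
\]
Exchanging the triplets $(q,r,p)$ and $(\tq,\tr,\tp)$ exchanges $\kappa$ and $\tk$. The scaling condition in time is
\begin{equation}\label{scal}
 \frac1q+\frac1{\tq}=n\Big(1-\frac1r-\frac1{\tr}\Big)=n\Big(\frac1b-\frac1r\Big).
\end{equation}
The identity $\kappa+\tk=0$ says that $1/p+1/r=1/b+1/c$. Under \eqref{scal}, the inequality $\tk<1/\tq$ is the acceptability condition $1/q<n(1/p-1/r)$ of \cite{O1}.

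\begin{defn}
The pair $(r,\tp)$ is \emph{subcritical} if $(n-1)/\tp'<n/r$, or if $r=\tp'=\infty$. It is \emph{critical} if $(n-1)/\tp'=n/r$ and $r<\infty$. The same terms apply to $(\tr,p)$. By \emph{the two pairs} we mean $(r,\tp)$ and $(\tr,p)$.
\end{defn}

Equivalently, $(r,\tp)$ is subcritical if $\kappa<1/c$ or $\kappa=0$, and critical if $n\ge2$ and $\kappa=1/c>0$.

\begin{thm}[Inhomogeneous estimates]\label{t:main}
Let $V=\R^n$, $n\geq 1$. Estimate \eqref{inh} holds if and only if \eqref{scal} holds, $\kappa+\tk=0$, the two pairs are subcritical, and one of the following is true:
\begin{enumerate}
\item[(i)] $q,\tq<\infty$, \ $1/q+1/\tq<1$, \ $\kappa<1/q$, \ $\tk<1/\tq$;
\item[(ii)] $\tq=\infty$, \ $\tp'\le q<\infty$, \ $\kappa\le1/q$, \ $\tk<0$;
\item[(iii)] $q=\infty$, \ $p'\le\tq<\infty$, \ $\tk\le1/\tq$, \ $\kappa<0$;
\item[(iv)] $q=\tq=\infty$, \ $\kappa\le0$, \ $\tk\le0$.
\end{enumerate}
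\end{thm}

Sufficiency here is due to Ovcharov \cite{O1}. What is new is that nothing else is true. Conditions \eqref{FV} are necessary for finite $r,\tr$, strictness included. No estimate holds with $q=\tq'$. The restrictions $\tp'\le q$ and $p'\le\tq$ cannot be relaxed.

\begin{cor}[Homogeneous estimates]\label{c:hom}
Let $0<q,r,p,b,c\le\infty$. Estimate \eqref{hom} holds if and only if either $q=\infty$ and $r=p=b=c$, or
\[
 \frac1q+\frac nr=\frac nb,\quad \frac1p+\frac1r=\frac1b+\frac1c,\quad
 b\le c<r,\quad \frac{n-1}c<\frac nr,\quad c\le q<\infty .
\]
\end{cor}

On the two boundary faces $q=\tq'$ and $(n-1)/\tp'=n/r$ we have the following replacements for \eqref{inh}.

\begin{thm}[Endpoint estimates]\label{t:lor}
Let $V=\R^n$. Assume \eqref{scal}, $\kappa+\tk=0$, and
\[
 q,\tq<\infty,\qquad p,\tp>1,\qquad \kappa<1/q,\qquad \tk<1/\tq .
\]
\begin{enumerate}
\item[(i)] Suppose that $q=\tq'$ and that the two pairs are subcritical. If $\tr'\le\nu\le r$, $\kappa<1/\nu$ and $\tk<1/\nu'$, then
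\begin{equation}\label{lor1}
 \N{WF}{q}{r}{p,\nu}\lesssim\N{F}{q}{\tr'}{\tp',\nu}.
\end{equation}
One may take $\nu=\tp'$ if $\kappa\ge0$, and $\nu=p$ if $\kappa\le0$. The estimate fails if the index $\nu$ on the left is replaced by a smaller one.
\item[(ii)] Suppose that $q>\tq'$ and that $(r,\tp)$ is critical. Then
\[
 \N{WF}{q}{r}{p,\nu}\lesssim\N{F}{\tq'}{\tr'}{\tp'}
\]
holds if and only if $\nu\ge\tr'$.
\end{enumerate}
\end{thm}

\begin{thm}[Bounded velocities]\label{t:bdd}
Let $V\subset\R^n$ be a bounded measurable set with nonempty interior. If $\kappa+\tk\ge0$, then \eqref{inh} holds on $V$ if and only if it holds on $\R^n$. If $\kappa+\tk<0$, then \eqref{inh} holds on $V$ if and only if \eqref{scal} holds, each of the two pairs is subcritical or critical, and one of the following is true:
\begin{enumerate}
\item[(i)] $q,\tq<\infty$, \ $1/q+1/\tq<1$, \ $\kappa<1/q$, \ $\tk<1/\tq$;
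\item[(ii)] $\tq=\infty$, \ $\tr'\le q<\infty$, \ $\kappa\le1/q$, \ $\tk<0$;
\item[(iii)] $q=\infty$, \ $r'\le\tq<\infty$, \ $\tk\le1/\tq$, \ $\kappa<0$;
\item[(iv)] $q=\tq=\infty$, \ $\kappa\le0$, \ $\tk\le0$;
\item[(v)] $q,\tq,r,\tr<\infty$, \ $q=\tq'$, \ $\kappa<1/q$, \ $\tk<1/\tq$, and the two pairs are subcritical.
\end{enumerate}
\end{thm}

Part (v) removes the assumptions $q\le r$ and $\tq\le\tr$ from the Lebesgue estimates of \cite[Theorem 2.5(iv)]{O1}. For example, if $n=3$, $p<2$ and $c>6$, then $W$ maps $L^q_tL^2_xL^c_v$ to $L^q_tL^6_xL^p_v$ for every $1<q<\infty$, rather than only for $2\le q\le6$. Parts (i)--(iii) admit critical pairs, which are forbidden on $\R^n$.

The last result concerns the operator
\[
 \Wl F(t)=\chi_{[2,3]}(t)\int_0^1U(t-s)F(s)\,ds .
\]

\begin{thm}[Local estimates]\label{t:loc}
Let $V=\R^n$, $p\le r$ and $\tp\le\tr$. Then \eqref{inh} holds with $\Wl$ in place of $W$ if and only if $\kappa+\tk=0$, $\kappa\le1/q$, $\tk\le1/\tq$, and the two pairs are subcritical.
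\end{thm}

Here too sufficiency is in \cite{O1}, and the necessity is our contribution.

\section{General remarks}\label{s:rem}

The positive results start from a factorization. A function in $L^b_xL^c_v$ is the product of a function in $L^c_{x,v}$ and a function of $x$ alone, and $U(t)$ respects products. This is an elementary form of interpolation between function lattices. It turns the estimates of \cite{CP,KT} into a weighted homogeneous estimate, from which the case $q>\tq'$ follows by H\"older's inequality and fractional integration.

For $q=\tq'$ we use the dyadic decomposition in time, the atomic decomposition and the perturbation of exponents of Keel and Tao \cite{KT}; see also \cite{F,V}. It was observed in \cite{O1} that local estimates exist only on the hyperplane $\kappa+\tk=0$, so one direction of perturbation is missing. We decompose in both $x$ and $v$. The three available directions then force the two velocity scales to agree, and this produces the common index $\nu$ in \eqref{lor1}. We sum with the vector-valued maximal theorem, which is why $q$ need not lie between $\tr'$ and $r$. The symmetric case \eqref{KTend} below is a form of the substitute for the endpoint found in \cite{KT}, and we do not claim it as new.

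Two new examples drive the negative results. In the first, particles are aimed at a small ball at all times of a unit interval. In the second, the source does not depend on time. The logarithmic divergence in the second example contains the theorem of \cite{BBGL}, by the $TT^*$-principle.

\section{Some properties of the kinetic transport equation}\label{s:prop}

All our operators are positive, so we consider only nonnegative functions. Write $\langle f,g\rangle=\iint fg\,dx\,dv$. Mixed Lebesgue norms of nonnegative functions can be computed by duality for all exponents in $[1,\infty]$. Up to constants, the same holds for the Lorentz spaces $L^{p,\nu}$ with $1<p<\infty$, which are normable.

We use two inequalities of O'Neil \cite{ON}. The first is
\[
 \norm{gh}_{L^{p,\nu}}\lesssim\norm g_{L^{p_0,\nu_0}}\norm h_{L^{p_1,\nu_1}},\qquad
 \frac1p=\frac1{p_0}+\frac1{p_1},\quad \frac1\nu=\frac1{\nu_0}+\frac1{\nu_1}.
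\]
The second is fractional integration: if $1<m<q<\infty$, convolution with $|t|^{-1/q-1/m'}$ maps $L^{m,\nu}(\R)$ to $L^{q,\nu}(\R)$, and hence $L^m$ to $L^q$.

We also use the theorem of Fefferman and Stein \cite{FS}: the Hardy--Littlewood maximal operator $M$ is bounded on $L^q(\R;\ell^\nu)$ for $1<q,\nu<\infty$.

\begin{lem}[Duality]\label{l:dual}
For each $V$, estimate \eqref{inh} is equivalent to the estimate with the two triplets exchanged. The same is true for $\Wl$.
\end{lem}

\begin{proof}
The reflection $F(t,x,v)\mapsto F(3-t,-x,v)$ preserves all the norms, and it conjugates each of $W$ and $\Wl$ to its adjoint.
\end{proof}

\begin{lem}[Scaling]\label{l:scal}
The validity of \eqref{inh} is the same for all bounded $V$ with nonempty interior. On such a set \eqref{inh} implies \eqref{scal} and $\kappa+\tk\le0$. Estimate \eqref{inh} holds on $\R^n$ if and only if it holds on the unit ball and $\kappa+\tk=0$. The estimate for $\Wl$ on $\R^n$ also requires $\kappa+\tk=0$.
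\end{lem}

\begin{proof}
Put $F_{\lambda,\delta}(t,x,v)=F(t/\lambda,x/(\lambda\delta),v/\delta)$. Then $WF_{\lambda,\delta}=\lambda(WF)_{\lambda,\delta}$. Replacing $F$ by $F_{\lambda,\delta}$ therefore multiplies the ratio of the two sides of \eqref{inh} by
\begin{equation}\label{ratio}
 \lambda^{1/q+1/\tq-n(1/b-1/r)}\,\delta^{-\kappa-\tk}.
\end{equation}
Moreover, $W$ commutes with $F\mapsto F(t,x-tv_0,v-v_0)$. So all balls are equivalent, and the first claim follows because the estimate passes to subsets of $V$. On the unit ball \eqref{ratio} must be bounded for $\lambda>0$ and $\delta\le1$. On $\R^n$ it must be bounded for all $\lambda,\delta>0$. If $\kappa+\tk=0$, all balls centred at the origin have the same constant, and monotone convergence gives the estimate on $\R^n$. For $\Wl$ take $\lambda=1$.
\end{proof}

\begin{lem}[Factorization]\label{l:fact}
Let $b\le c$, $1/\sigma=1/b-1/c$ and $\NX fbc=1$. Then $f(x,v)=\phi(x)f_0(x,v)$, where
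\[
 \norm{f_0}_{L^c_{x,v}}\le1,\qquad \NX{U(t)\phi}{\infty}{\sigma}\le|t|^{-n/\sigma}.
\]
\end{lem}

\begin{proof}
If $b=c$, take $\phi=1$. Otherwise take $\phi(x)=\norm{f(x,\cdot)}_{L^c}^{b/\sigma}$ and $f_0=f/\phi$, with $0/0=0$. Where $\phi\ne0$ we have $\norm{f_0(x,\cdot)}_{L^c}=\norm{f(x,\cdot)}_{L^c}^{b/c}$, which gives the first bound. The second follows from $\norm\phi_{L^\sigma}=1$ and the substitution $y=x-tv$ in the $v$-integral.
\end{proof}

Since $U(t)$ preserves the $L^c_{x,v}$-norm, H\"older's inequality in $v$ now gives the familiar decay estimate
\begin{equation}\label{decay}
 \NX{U(t)f}{c}{b}\le|t|^{-n(1/b-1/c)}\NX fbc,\qquad b\le c .
\end{equation}
Finally, $U(t)(f^\alpha)=(U(t)f)^\alpha$ for $\alpha>0$. Hence all exponents in a homogeneous estimate, Lorentz indices included, may be multiplied by a common positive factor. We call this the \emph{power invariance}.

\section{Weighted homogeneous and local inhomogeneous estimates}\label{s:weight}

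\begin{lem}[Weighted estimate]\label{l:weight}
Let $b\le c\le r$ and $1/p+1/r=1/b+1/c$, and let $(r,\tp)$ be subcritical. Put $\mu=n(1/b-1/c)$. Then
\begin{equation}\label{weight}
 \norm{\,|t|^{\mu}\NX{U(t)f}rp}_{L^{1/\kappa}_t}\lesssim\NX fbc .
\end{equation}
If $\kappa>0$, the norm of $L^{1/\kappa}_t$ may be replaced by that of $L^{1/\kappa,c}_t$.
\end{lem}

\begin{proof}
For $\kappa=0$ this is \eqref{decay}. Let $0<\kappa<1/c$, so that $L^{1/\kappa,c}\subset L^{1/\kappa}$, and put $1/p_0=2/c-1/r$. We first recall the proof of
\begin{equation}\label{adm}
 \N{U(t)f_0}{1/\kappa,c}{r}{p_0}\lesssim\norm{f_0}_{L^c_{x,v}}
\end{equation}
from \cite{CP,KT}. By power invariance we may take $c=2$. Then $p_0=r'$ and $2\kappa=n(1/r'-1/r)\in(0,1)$. By \eqref{decay} and fractional integration,
\begin{align*}
 \norm{\int U(-t)G(t)\,dt}_{L^2_{x,v}}^2
 &\le\iint\frac{\NX{G(s)}{r'}r\NX{G(t)}{r'}r}{|t-s|^{2\kappa}}\,ds\,dt\\
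 &\lesssim\N G{(1/\kappa)',2}{r'}r^2 .
\end{align*}
This is the dual form of \eqref{adm}.

Now normalize $f$ and factor it as in Lemma \ref{l:fact}. Since $1/p=1/\sigma+1/p_0$,
\begin{equation}\label{holder}
 \NX{U(t)f}rp\le\NX{U(t)\phi}\infty\sigma\NX{U(t)f_0}r{p_0}\le|t|^{-\mu}\NX{U(t)f_0}r{p_0}.
\end{equation}
An application of \eqref{adm} finishes the proof.
\end{proof}

\begin{lem}[Local estimate]\label{l:loc}
Assume that $p\le r$, $\tp\le\tr$, $\kappa+\tk=0$, $\kappa\le1/q$, $\tk\le1/\tq$, and that the two pairs are subcritical. If $F$ and $G$ are each supported in a time interval of length at most $2$, then
\[
 \iint_{1\le t-s\le3}\langle U(t-s)F(s),G(t)\rangle\,ds\,dt\lesssim\N Fmbc\N G{q'}{r'}{p'} .
\]
\end{lem}

\begin{proof}
The reflection in Lemma \ref{l:dual} exchanges the roles of $F$ and $G$, so we may assume $\kappa\ge0$. Then $b\le c\le r$. As $q\le1/\kappa$, Lemma \ref{l:weight} bounds $U(\tau)f$ in $L^q([1,3];L^r_xL^p_v)$ by $\NX fbc$. Apply this to $f=F(s)$, use H\"older's inequality in $(t,x,v)$, and integrate in $s$.
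\end{proof}

This proves sufficiency in Theorem \ref{t:loc}.

\section{Proof of the inhomogeneous estimates}\label{s:proof}

\subsection{Estimates with $q>\tq'$}

\begin{lem}\label{l:lift}
Let $X$ and $Y$ be normed function spaces in $(x,v)$ of the kind considered above. Let $0\le\kappa<1/q<1/m<1$ and $\mu=1/q+1/m'-\kappa$. Suppose that
\[
 \norm{\,|t|^\mu\norm{U(t)f}_Y}_{L^{1/\kappa}_t}\lesssim\norm f_X .
\]
Then $W$ is bounded from $L^m_tX$ to $L^q_tY$.
\end{lem}

\begin{proof}
Put $a(s)=\norm{F(s)}_X$ and assume $\norm a_{L^m}=1$. Write
\[
 \norm{U(t-s)F(s)}_Y=|t-s|^{-\mu}K(t,s)\,a(s),
\]
so that $\norm{K(\cdot,s)}_{L^{1/\kappa}}\lesssim1$ for every $s$. If $\kappa=0$, fractional integration gives the result. If $\kappa>0$, define
\[
 \frac1{m_1}=\frac{1/m-\kappa}{1-\kappa},\qquad \frac1{q_1}=\frac{1/q-\kappa}{1-\kappa}.
\]
Then $1<m_1<q_1<\infty$ and $\mu/(1-\kappa)=1/q_1+1/m_1'$. By the inequalities of Minkowski and H\"older,
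\[
 \norm{WF(t)}_Y\lesssim\Big(\int K(t,s)^{1/\kappa}a(s)^m\,ds\Big)^{\kappa}
 \Big(\int\frac{a(s)^{m/m_1}}{|t-s|^{\mu/(1-\kappa)}}\,ds\Big)^{1-\kappa}.
\]
The first factor has norm $O(1)$ in $L^{1/\kappa}_t$, by Fubini's theorem. The second has norm $O(1)$ in $L^{q_1/(1-\kappa)}_t$, by fractional integration. Since $\kappa+(1-\kappa)/q_1=1/q$, the lemma follows.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{t:main}]
By \eqref{scal} we have
\[
 \mu=n(1/b-1/c)=1/q+1/\tq-\kappa .
\]
In case (i) we may assume $\kappa\ge0$, by duality. Then $\mu>0$, so $b<c\le r$, and Lemmas \ref{l:weight} and \ref{l:lift} give \eqref{inh}.

In case (ii) we have $\kappa>0$ and $\mu=1/q-\kappa\ge0$. Since $|t|^{-\mu}\in L^{1/\mu,\infty}$, Lemma \ref{l:weight} and O'Neil's inequality give
\[
 \N{U(t)f}{q,c}rp\lesssim\NX fbc .
\]
As $c\le q$, this implies \eqref{hom}, and Minkowski's inequality gives \eqref{inh}. Case (iii) is dual to (ii). In case (iv) we have $r=p=b=c$, and $U(t)$ is an isometry.
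\end{proof}

\subsection{Endpoint estimates with $q=\tq'$}

We need a two-parameter version of the atomic decomposition in \cite{KT}.

\begin{lem}\label{l:atom}
Let $1\le b\le\nu<\infty$ and $1\le c<\infty$. Every nonnegative $f\in L^b_xL^{c,\nu}_v$ can be written as $f=\sum_{k,l\in\Z}f_{kl}$ with $f_{kl}\ge0$, in such a way that for all $b_1,c_1$
\[
 \NX{f_{kl}}{b_1}{c_1}\le2^{k(1/c_1-1/c)+l(1/b_1-1/b)}a_{kl},\qquad
 \norm{a_{kl}}_{\ell^\nu(\Z^2)}\lesssim\NX fb{c,\nu}.
\]
If $f$ depends measurably on a parameter, so do $f_{kl}$ and $a_{kl}$.
\end{lem}

\begin{proof}
Let $h\ge0$ belong to a Lorentz space with finite first index, and let $h^*$ be its decreasing rearrangement. The sets
\[
 E_k(h)=\{h^*(2^k)<h\le h^*(2^{k-1})\},\qquad k\in\Z,
\]
partition $\{h>0\}$ up to a null set, and $|E_k(h)|\le2^k$. Define
\[
 h_k(x)=2^{k/c}f(x,\cdot)^*(2^{k-1}),\qquad a_{kl}=2^{l/b}h_k^*(2^{l-1}).
\]
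Let $f_{kl}$ be the restriction of $f$ to the set where $v\in E_k(f(x,\cdot))$ and $x\in E_l(h_k)$. Then $f_{kl}\le2^{-k/c-l/b}a_{kl}$. Together with the bounds for the measures, this gives the first inequality.

Next, $\norm{h_k(x)}_{\ell^\nu_k}\lesssim\norm{f(x,\cdot)}_{L^{c,\nu}}$ and $\norm{a_{kl}}_{\ell^b_l}\lesssim\norm{h_k}_{L^b}$. Using $b\le\nu$ in the first and third steps, we get
\[
 \norm{a_{kl}}_{\ell^\nu_k\ell^\nu_l}\le\norm{a_{kl}}_{\ell^\nu_k\ell^b_l}
 \lesssim\norm{h_k}_{\ell^\nu_kL^b_x}\le\norm{h_k}_{L^b_x\ell^\nu_k}\lesssim\NX fb{c,\nu}.
\]
Distribution functions, and hence rearrangements, depend measurably on parameters by Tonelli's theorem.
\end{proof}

\begin{proof}[Proof of \eqref{lor1}]
The hypotheses give
\[
 1<q<\infty,\quad 1<b<r<\infty,\quad 1<p<c<\infty,\quad \frac1b-\frac1r=\frac1n .
\]
Both inequalities in \eqref{FV} hold. We also have $b<c$ and $p<r$, because $n(1/b-1/c)=1-\kappa$ and $n(1/p-1/r)=1-\tk$. If $\kappa\ge0$, then $b<c\le r$ and $\kappa<1/c$, so $\nu=c$ is allowed. The choice $\nu=p$ for $\kappa\le0$ is dual to this.

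For $j\in\Z$ put
\[
 B_j(F,G)=\iint_{2^j\le t-s<2^{j+1}}\langle U(t-s)F(s),G(t)\rangle\,ds\,dt .
\]
We must prove that
\begin{equation}\label{goal}
 \sum_jB_j(F,G)\lesssim\N Fqb{c,\nu}\N G{q'}{r'}{p',\nu'} .
\end{equation}

\emph{Step 1: perturbed local estimates.} Since $\tk<\min(1/q',1/\nu')$ and $\kappa<\min(1/q,1/\nu)$, we can choose $\alpha$ and $\beta$ with
\[
 1<\alpha<\min(q,\nu),\quad \tk<1/\alpha',\qquad 1<\beta<\min(q',\nu'),\quad \kappa<1/\beta' .
\]
For $\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4=0$ define
\[
 \frac1{c_1}=\frac1c+\epsilon_1,\quad \frac1{b_1}=\frac1b+\epsilon_2,\quad
 \frac1{p_1'}=\frac1{p'}+\epsilon_3,\quad \frac1{r_1'}=\frac1{r'}+\epsilon_4 .
\]
This perturbation preserves the identity $\kappa+\tk=0$, and all the inequalities listed above are strict. So for small $\epsilon_i$, Lemma \ref{l:loc} applies to the triplets $(\beta',r_1,p_1)$ and $(\alpha',b_1',c_1')$. Write
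\[
 \varphi(s)=\NX{F(s)}{b_1}{c_1},\qquad \psi(t)=\NX{G(t)}{r_1'}{p_1'},\qquad M_\alpha\varphi=(M\varphi^\alpha)^{1/\alpha}.
\]
Splitting the $t$-axis into unit intervals, we obtain
\[
 B_0(F,G)\lesssim\sum_{i\in\Z}\norm\varphi_{L^\alpha([i-2,i])}\norm\psi_{L^\beta([i,i+1])}
 \lesssim\int M_\alpha\varphi\,M_\beta\psi\,dt .
\]
Apply this to $F(2^jt,2^jx,v)$ and $G(2^jt,2^jx,v)$. Since $1-n(1/b_1-1/r_1)=-n(\epsilon_2+\epsilon_4)$, the result is
\begin{equation}\label{Bj}
 B_j(F,G)\lesssim2^{-jn(\epsilon_2+\epsilon_4)}\int M_\alpha\varphi\,M_\beta\psi\,dt .
\end{equation}

\emph{Step 2: decomposition.} We have $b\le\nu$ and $r'\le\nu'$, so Lemma \ref{l:atom} applies to $F(t)$ and $G(t)$. It gives $F=\sum F_{kl}$ and $G=\sum G_{k'l'}$, with coefficients $a_{kl}(t)$ and $g_{k'l'}(t)$. By \eqref{Bj},
\[
 B_j(F_{kl},G_{k'l'})\lesssim2^{\epsilon_1k+\epsilon_2(l-nj)+\epsilon_3k'+\epsilon_4(l'-nj)}\int M_\alpha a_{kl}\,M_\beta g_{k'l'}\,dt .
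\]
After eliminating $\epsilon_1$, the exponent of $2$ becomes
\[
 \epsilon_2(l-nj-k)+\epsilon_3(k'-k)+\epsilon_4(l'-nj-k).
\]
Fix a small $\epsilon>0$, and choose each of $\epsilon_2,\epsilon_3,\epsilon_4$ in $\{\epsilon,-\epsilon\}$ so that its term is nonpositive. Only eight perturbations occur, so the constants are uniform. Since $|l-y|+|l'-y|\ge\frac12|l-l'|+\frac12|l-y|$ for all $y$, summation in $j$ gives
\[
 \sum_jB_j(F_{kl},G_{k'l'})\lesssim2^{-\epsilon|k-k'|-\epsilon|l-l'|/2}\int M_\alpha a_{kl}\,M_\beta g_{k'l'}\,dt .
\]

\emph{Step 3: summation.} The inequalities of Young and H\"older on $\Z^2$, followed by H\"older's inequality in $t$, give
\[
 \sum_jB_j(F,G)\lesssim\norm{M_\alpha a_{kl}}_{L^q_t\ell^\nu}\norm{M_\beta g_{k'l'}}_{L^{q'}_t\ell^{\nu'}} .
\]
The exponents $q/\alpha$, $\nu/\alpha$, $q'/\beta$, $\nu'/\beta$ all lie in $(1,\infty)$. The Fefferman--Stein theorem therefore removes $M_\alpha$ and $M_\beta$, and Lemma \ref{l:atom} gives \eqref{goal}.
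\end{proof}

\subsection{Endpoint estimates with a critical pair}

\begin{lem}\label{l:crit}
Let $b\le c$ and $1/p+1/r=1/b+1/c$, and let $(r,\tp)$ be critical, so that $\kappa=1/c$. Then \eqref{weight} holds with $L^{p,b}_v$ in place of $L^p_v$.
\end{lem}

\begin{proof}
Here $n\ge2$. Put $r_0=2n/(n-1)$. Apply \eqref{lor1} with $\nu=2$ and both triplets equal to $(2,r_0,r_0')$, for which $\kappa=\tk=0$. We get
\[
 \norm{\int U(-t)G(t)\,dt}_{L^2_{x,v}}^2=2\int\langle WG(t),G(t)\rangle\,dt\lesssim\N G2{r_0'}{r_0,2}^2 .
\]
By duality,
\begin{equation}\label{KTend}
 \N{U(t)f_0}2{r_0}{r_0',2}\lesssim\norm{f_0}_{L^2_{x,v}} .
\end{equation}
Multiplying all exponents by $c/2$ gives
\[
 \N{U(t)f_0}cr{p_0,c}\lesssim\norm{f_0}_{L^c_{x,v}},\qquad \frac1{p_0}=\frac2c-\frac1r .
\]
Now repeat \eqref{holder}, using O'Neil's inequality in the form $L^\sigma\cdot L^{p_0,c}\subset L^{p,b}$. This is legitimate because $1/\sigma+1/c=1/b$.
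\end{proof}

Under the hypotheses of Theorem \ref{t:lor}(ii) we have $n(1/b-1/c)=1/q+1/\tq-\kappa>0$. Lemmas \ref{l:crit} and \ref{l:lift}, with $Y=L^r_xL^{p,b}_v$, prove the estimate for $\nu=b$, and hence for all $\nu\ge b$.

\subsection{Bounded velocities}

We prove sufficiency in Theorem \ref{t:bdd}. By Lemma \ref{l:scal} only the case $\kappa+\tk<0$ needs attention. Since $V$ has finite measure, $L^{p_1,\nu_1}(V)\subset L^{p_2,\nu_2}(V)$ whenever $p_1>p_2$.

\emph{Cases} (i)--(iii). By duality it suffices to treat (i) and (ii), and to assume $\tk<0$. Put
\[
 c_0=\min(c,r),\qquad \kappa_0=n(1/c_0-1/r)=\max(\kappa,0).
\]
Then $\kappa_0+\tk<0$, that is, $1/b+\kappa_0/n<1/p$. Also $b\le c_0$, because $\kappa_0\le1/q$. The pair $(r,c_0')$ is subcritical or critical.

Let $\beta\le c_0$ be equal or close to $b$, and define $1/p_\beta=1/\beta+\kappa_0/n$. Then $p_\beta>p$. Apply Lemma \ref{l:weight} or Lemma \ref{l:crit} with $(p_\beta,\beta,c_0)$ in place of $(p,b,c)$, and use the embeddings on $V$. This gives
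\begin{equation}\label{wV}
 \norm{\,|t|^{n(1/\beta-1/c_0)}\norm{U(t)f}_{L^r_xL^p_v(V)}}_{L^{1/\kappa_0}_t}\lesssim\norm f_{L^\beta_xL^c_v(V)} .
\end{equation}
In case (i), take $\beta=b$ and apply Lemma \ref{l:lift}.

In case (ii) it suffices to prove \eqref{hom} on $V$. If $b=c_0$, then $\kappa_0=1/q$, and \eqref{wV} with $\beta=b$ is the required estimate. Suppose that $b<c_0$, and note that $b>p\ge1$. Write $f=a(x)e(x,v)$ with $a(x)=\norm{f(x,\cdot)}_{L^c}$, and keep $e$ fixed. By \eqref{wV} and O'Neil's inequality, the sublinear operator
\[
 a\longmapsto\norm{U(t)(ae)}_{L^r_xL^p_v(V)}
\]
maps $L^\beta(\R^n)$ to $L^{q_\beta,\infty}(\R)$ for all $\beta$ near $b$, where $1/q_\beta=n(1/\beta-1/r)$. The bounds do not depend on $e$. By the Marcinkiewicz theorem \cite[Section 5.3]{BL}, it maps $L^b$ to $L^{q,b}$. Finally $L^{q,b}\subset L^q$, since $b\le q$.

\emph{Case} (iv). Here $p\le r=b\le c$. The claim follows from the embeddings on $V$ and the conservation of the $L^r_{x,v}$-norm.

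\emph{Case} (v). Condition \eqref{scal} forces $n\ge2$. Put
\[
 A=\min\Big(\frac1q,\frac n{(n-1)r}\Big),\qquad \tilde A=\min\Big(\frac1{\tq},\frac n{(n-1)\tr}\Big).
\]
The hypotheses say that $\kappa<A$ and $\tk<\tilde A$. Hence the nonempty intervals $(\kappa,-\tk)$ and $(-\tilde A,A)$ have a common point $\kappa_0$. Define $1/c_0=1/r+\kappa_0/n$ and $1/p_0=1/b+\kappa_0/n$. Then $p<p_0<c_0<c$. The triplets $(q,r,p_0)$ and $(\tq,\tr,c_0')$ have parameters $\kappa_0$ and $-\kappa_0$, and they satisfy the hypotheses of Theorem \ref{t:lor}(i). So \eqref{lor1} holds for them with some $\nu$. The embeddings $L^c(V)\subset L^{c_0,\nu}(V)$ and $L^{p_0,\nu}(V)\subset L^p(V)$ complete the proof. \qed

\section{Counterexamples}\label{s:counter}

By Lemma \ref{l:scal}, a bounded velocity set may be taken to be the unit ball. A condition that is necessary on the ball is also necessary on $\R^n$. When discussing $W$ we assume \eqref{scal}, and on $\R^n$ we also assume $\kappa+\tk=0$. By Lemma \ref{l:dual}, each condition that we find holds with the triplets exchanged as well.

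\subsection{Acceptability}\label{ss:acc}

The conditions in this subsection are known \cite{O1}. Let $F$ be the characteristic function of $\{0\le t\le T,\ |x|\le2,\ |v|\le1\}$. Then $WF\ge1$ for $1\le t\le T$, $|x|\le1$, $|v|\le1$. Letting $T\to\infty$ gives $1/q+1/\tq\le1$.

Now take $T=1$. Then $WF\ge1$ for $t\ge2$, $|x|\le t/2$, $|v-x/t|\le1/t$. Thus
\[
 \NX{WF(t)}rp\gtrsim t^{n/r-n/p}=t^{\tk-1/q-1/\tq},\qquad t\ge2 .
\]
Hence $\tk<1/\tq$ if $q<\infty$, and $\tk\le1/\tq$ if $q=\infty$.

For the local estimate, let $F$ be the characteristic function of $\{0\le t\le\delta,\ |x|\le2\delta,\ |v|\le1\}$, with $\delta\le1$. Then $\Wl F\ge\delta$ for $2\le t\le3$, $|x|\le1$, $|x-tv|\le\delta$. So $\delta^{1+n/p}\lesssim\delta^{1/m+n/b}$, which means that $\tk\le1/\tq$.

\subsection{A focusing example}\label{ss:foc}

This example applies to $\Wl$, and hence to $W\ge\Wl$. For $R\ge2$ define
\[
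 E_R=\{(x,v):\ R\le|v|<2R,\ \ |x+\tau v|\le1\text{ for some }\tau\in[1,3]\},
\]
and put $F_R=\chi_{[0,1]}(t)\chi_{E_R}(x,v)$. On $E_R$ we have $R/2\le|x|\le7R$. For fixed $x$, the velocity lies within distance $1$ of the segment $\{-x/\tau:1\le\tau\le3\}$, and so in a set of measure $O(R)$. Therefore
\begin{equation}\label{focup}
 \N{F_R}mbc\lesssim R^{n/b+1/c}.
\end{equation}
If $2\le t\le3$, $|x|\le1$ and $R\le|v|<2R$, then $(x-(t-s)v,v)\in E_R$ for all $s\in[0,1]$. Thus
\begin{equation}\label{foclow}
 \Wl F_R\ge1\quad\text{on}\quad[2,3]\times\{|x|\le1\}\times\{R\le|v|<2R\}.
\end{equation}
The ratio of the two sides of the estimate is therefore $\gtrsim R^{-\tk-1/c}$. Dilate with $\lambda=1$ and $\delta=1/(2R)$ to bring the velocities into the unit ball. By \eqref{ratio} the ratio becomes $\gtrsim R^{\kappa-1/c}$. So on the ball, and on $\R^n$, it is necessary that
\begin{equation}\label{nonstrict}
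 \kappa\le1/c,\qquad\text{that is,}\qquad (n-1)/\tp'\le n/r .
\end{equation}

Now let $V=\R^n$ and $\kappa=1/c>0$. Then $\tk=-1/c$, and in particular $p<b$. Put
\[
 F=\sum_{k=1}^NR_k^{-n/p}F_{R_k},\qquad R_k=16^k .
\]
By \eqref{focup} each term has norm $O(1)$. The terms have disjoint supports in $x$, so $\N Fmbc\lesssim N^{1/b}$. On the other hand, they all arrive at the same place. By \eqref{foclow},
\[
 \Wl F(t,x,v)\ge\sum_{k=1}^NR_k^{-n/p}\chi_{\{R_k\le|v|<2R_k\}}\qquad(2\le t\le3,\ |x|\le1).
\]
The right-hand side has $L^{p,\nu}_v$-norm $\gtrsim N^{1/\nu}$. An estimate with $L^{p,\nu}_v$ on the left thus requires $\nu\ge b$. This completes the proof of Theorem \ref{t:lor}(ii). Taking $\nu=p<b$, we see that on $\R^n$ the pair $(r,\tp)$ must be subcritical, for both $W$ and $\Wl$.

On the ball we claim that $(r,\tp)$ must be subcritical or critical. By \eqref{nonstrict}, it remains to exclude the case $n=1$, $r=\infty$, $c<\infty$. If $b=\infty$, then $q=\tq=\infty$, and Subsection \ref{ss:acc} gives $\kappa\le0$, which is false here. If $b<\infty$, we use a Besicovitch set, following \cite{O2}.

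Let $K\subset[-\frac12,\frac12]^2$ be a compact null set that contains a segment of some fixed length in every direction. Let $f$ be the characteristic function of its $\eta$-neighbourhood $K_\eta$, with $\eta<1/2$, and put $F(s)=\chi_{[0,1]}(s)U(s)f$. For $2\le t\le3$ we have $WF(t)=U(t)f$. The set $K$ contains a segment $\{(x_t-tv,v):v\in I_t\}$ with $|I_t|\gtrsim1$, so $\NX{WF(t)}\infty p\gtrsim1$. But $F(s)$ is the characteristic function of a subset of $[-2,2]^2$ of measure $|K_\eta|$. Hence $\NX{F(s)}bc\lesssim|K_\eta|^{1/\max(b,c)}$, which tends to $0$ with $\eta$. The claim follows.

\subsection{Endpoint estimates with $\tq=\infty$}\label{ss:cat}

Let $\tq=\infty$ and $q<\infty$. On the ball take
\[
 F=\chi_{[0,1]}(t)\,|x|^{-n/b}\chi_{\{1\le|x|\le R\}}\chi_{\{|v|\le1\}},
\]
whose norm is $O((\log R)^{1/b})$. For $1\le t\le R/4$, $2t\le|x|\le3t$ and $|v|\le1$ we have $WF\gtrsim t^{-n/b}$. Hence $\NX{WF(t)}rp\gtrsim t^{n/r-n/b}=t^{-1/q}$, and the left-hand side of \eqref{inh} is $\gtrsim(\log R)^{1/q}$. So $q\ge b$.

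On $\R^n$ take instead
\[
 F=\chi_{[0,1]}(t)\,\chi_{\{|x|\le2\}}\,|v|^{-n/c}\chi_{\{1/R\le|v|\le1\}},
\]
whose norm is $O((\log R)^{1/c})$. For $1\le t\le R/2$, $|x|\le1$ and $1/(2t)\le|v|\le1/t$ we have $WF\ge t^{n/c}$. Hence $\NX{WF(t)}rp\gtrsim t^{n/c-n/p}=t^{-1/q}$, where we have used $\kappa+\tk=0$. So $q\ge c$.

\subsection{Endpoint estimates with $q=\tq'$}\label{ss:hyp}

Let $1<q=m<\infty$, so that $1/b-1/r=1/n$. Apply \eqref{inh} to $F=\chi_{[0,2T]}(t)f(x,v)$. For $T\le t\le2T$ we have $WF(t)\ge\int_0^TU(\tau)f\,d\tau$. Dividing by $T^{1/q}$ and letting $T\to\infty$, we obtain the stationary estimate
\begin{equation}\label{stat}
 \NX{Sf}rp\lesssim\NX fbc,\qquad Sf(x,v)=\int_0^\infty f(x-\tau v,v)\,d\tau .
\end{equation}
The same deduction applies to Lorentz norms in $v$. Observe that
\begin{equation}\label{slow}
 S\big(\chi_{\{|x|\le2\}}h(v)\big)\ge h(v)/|v|\qquad\text{for }|x|\le1 .
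\end{equation}

On $\R^n$ we have $1/p=1/c+1/n$. Take $h=|v|^{-n/c}\chi_{\{1\le|v|\le R\}}$, so that $h/|v|=|v|^{-n/p}\chi_{\{1\le|v|\le R\}}$. Then \eqref{stat} gives $(\log R)^{1/p}\lesssim(\log R)^{1/c}$, which is false because $p<c$. So no estimate \eqref{inh} holds. In the setting of Theorem \ref{t:lor}(i) we have
\[
 \norm h_{L^{c,\nu}}\lesssim(\log R)^{1/\nu},\qquad \norm{h/|v|}_{L^{p,\nu_1}}\gtrsim(\log R)^{1/\nu_1}.
\]
This excludes $\nu_1<\nu$ and completes the proof of that theorem.

Now let $V$ be the unit ball. If $n=1$, then \eqref{slow} with $h=1$ contradicts \eqref{stat}, since $1/|v|\notin L^p(V)$. Let $n\ge2$, and suppose that $(n-1)/c\ge n/r$. Put $f=|x|^{-1}\chi_E$, where
\[
 E=\{(x,v):\ 2\le|x|\le R,\ \ \tfrac12\le|v|\le1,\ \ |x+\tau v|\le1\text{ for some }\tau>0\}.
\]
For fixed $x$, the direction of $v$ lies within an angle $O(1/|x|)$ of $-x$. Hence
\[
 \norm{f(x,\cdot)}_{L^c}\lesssim|x|^{-1-(n-1)/c}\le|x|^{-1-n/r}=|x|^{-n/b},
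\]
and $\NX fbc\lesssim(\log R)^{1/b}$. If $|x|\le1$, $\frac12\le|v|\le1$ and $6\le\tau\le R-1$, then $(x-\tau v,v)\in E$. So $Sf(x,v)\gtrsim\log R$ for these $(x,v)$, and \eqref{stat} forces $b=1$.

We have shown that $(n-1)/\tp'\ge n/r$ implies $\tr=\infty$. By duality, $(n-1)/p'\ge n/\tr$ implies $r=\infty$. If $\tr=\infty$, the second implication gives $r=\infty$, contradicting \eqref{scal} since $n\ge2$. So $\tr<\infty$, and by symmetry $r<\infty$. The two implications now yield both inequalities in \eqref{FV}.

\subsection{Conclusion of the proofs}

Lemma \ref{l:scal} gives the scaling conditions in Theorems \ref{t:main}, \ref{t:bdd} and \ref{t:loc}. Subsection \ref{ss:foc} gives the conditions on the two pairs. Subsection \ref{ss:acc} gives $1/q+1/\tq\le1$ and the bounds for $\kappa$ and $\tk$. Subsection \ref{ss:cat} gives the lower bounds for $q$ and $\tq$ in cases (ii) and (iii). The only remaining case is $1<q=\tq'<\infty$. By Subsection \ref{ss:hyp}, it is impossible on $\R^n$ and leads to (v) on a bounded set. This proves the three theorems.

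In Corollary \ref{c:hom}, both the estimate and the conditions are unchanged when all exponents are multiplied by a common factor. We may therefore assume that they lie in $[1,\infty]$. By Minkowski's inequality, \eqref{hom} implies \eqref{inh} with $\tq=\infty$. So we are in case (ii) or (iv) of Theorem \ref{t:main}, and these are the stated conditions. Conversely, \eqref{hom} was proved in these two cases in Section \ref{s:proof}. \qed

\section{Remaining unresolved estimates}\label{s:open}

No global estimate of the form \eqref{inh} or \eqref{hom} on $\R^n$, and none of the form \eqref{inh} on a bounded set with nonempty interior, is left undecided. Two related questions remain.

\begin{enumerate}
\item \emph{Local estimates with $p>r$ or $\tp>\tr$.} Such estimates exist. Put $\varrho f(t,x)=\int U(t)f\,dv$ and $\check f(x,v)=f(v,x)$. A change of variables gives
\[
 \varrho f(t,x)=t^{-n}\varrho\check f(1/t,x/t),\qquad t>0 .
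\]
Christ's conjecture on the X-ray transform \cite{Ch}, in the form given in \cite[Section 2]{GL}, asserts that
\[
 \norm{\varrho g}_{L^r_{t,x}}\lesssim\norm g_{L^b_vL^c_x},\qquad b'=nr,\quad c=\frac{nr}{n+1},\quad r>\frac{n+1}n .
\]
By the identity above and Minkowski's inequality, each case of it yields an estimate for $\Wl$ with $q=r$, $p=1$, $\tq=\infty$. Moreover, $\tp>\tr$ as soon as $r<(n+2)/n$. For $n=1$ the conjecture is a theorem of Oberlin and Stein \cite{OS}. It gives, for instance, the triplets $(\frac52,\frac52,1)$ and $(\infty,\frac52,5)$. Thus the equality $\mathcal E=\mathcal E_0$ asked about in \cite{O1} is true in the region of Theorem \ref{t:loc}, but false without that restriction when $n=1$. We do not know the full local range.

\item \emph{The index $\nu$ in \eqref{lor1}.} We do not know whether the restrictions on $\nu$ in Theorem \ref{t:lor}(i) can be removed.
\end{enumerate}

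\end{document}
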